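\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\div{\operatorname{div}}
\def\bv{\mathbf v}

\title{\sc Weil--Petersson patches\\ for planar active scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the linear transforms of the Biot--Savart kernel for which the boundary of a patch keeps its critical $H^{3/2}$ (Weil--Petersson) regularity. For multiples of the Cauchy kernel this regularity persists for all times, with an exponential bound. For every other kernel in the family, Euler's included, there is a $C^1$ Weil--Petersson patch whose quasicircle constant is unbounded on every time interval $[0,T]$.
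\end{abstract}

\section{Introduction}

\noindent
This article is concerned with patch solutions to the active scalar equation
\begin{equation}\label{system}
\begin{cases}
\partial_t\omega+\bv\cdot\nabla\omega=0,\\
\bv(t,\cdot)=K\ast\omega(t,\cdot),\\
\omega(0,\cdot)=\chi_{\Omega_0},
\end{cases}
\qquad K(z)=\frac{a}{\pi z}+\frac{b}{\pi\bar z}.
\end{equation}
Here $a,b\in\C$ are fixed and $\Omega_0$ is a bounded Jordan domain. These kernels are exactly the images of the Biot--Savart kernel under real linear maps. The choice $a=0$, $b=i/2$ gives the \emph{planar Euler equation}. The choice $a=0$, $b=-1/2$ describes \emph{aggregation patches}, after a change of time. For $b=0$ one gets the multiples of the \emph{Cauchy kernel}. By a \emph{patch solution} on $[0,T]$ we mean a family of homeomorphisms $X_t:\C\to\C$, jointly continuous in $(t,z)$, such that
$$X_t(z)=z+\int_0^t\bv(s,X_s(z))\,ds,\qquad \bv(t,\cdot)=K\ast\chi_{\Omega_t},\qquad\Omega_t=X_t(\Omega_0).$$
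In Euler's case this is the flow of the Yudovich solution \cite{Y}.

\medskip\noindent
Above the scaling threshold the problem is well understood. Boundaries of class $C^{1,\gamma}$, $0<\gamma<1$, stay in that class forever. This is due to Chemin \cite{Ch} and Bertozzi--Constantin \cite{BC} for Euler's equation, to Bertozzi--Garnett--Laurent--Verdera \cite{BGLV} for aggregation, and to Cantero--Mateu--Orobitg--Verdera \cite{CMOV} for a class of kernels containing all of ours. Kiselev and Luo \cite{KL} showed that Euler patches keep $W^{2,p}$ regularity for $1<p<\infty$, but may lose $C^2$ regularity. Cantero and Maga\~na \cite{CM} then proved that, within the family \eqref{system}, only the real multiples of the aggregation kernel preserve $C^2$. Closer to the threshold, the preprint \cite{Di} treats Euler patches in a class of $C^1$ curves whose tangents need not be Dini continuous, and studies the dependence on the initial curve. Corners are in general destroyed at once by the Euler flow, see Elgindi--Jeong \cite{EJ} and Elgindi--Jo \cite{EJo}.

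\medskip\noindent
On the Sobolev scale the threshold is $H^{3/2}$, since the $\dot H^{1/2}$ norm of the unit tangent is dilation invariant. Curves in this class have no corners, yet the velocity they generate need not be Lipschitz. To our knowledge, it was not known for any nonzero kernel in \eqref{system} whether this regularity propagates. We answer the question for all of them.

\medskip\noindent
Recall that a Jordan curve $\Gamma$ is a \emph{quasicircle} if
$$Q(\Gamma)=\sup_{z\neq z'\in\Gamma}\frac{\min\{\diam\Gamma_1,\diam\Gamma_2\}}{|z-z'|}<\infty,$$
where $\Gamma_1,\Gamma_2$ are the two arcs joining $z$ and $z'$. Given a bounded Jordan domain $\Omega$, let $g$ map $\D^*=\{|u|>1\}$ conformally onto $\Omega^*=\C\setminus\overline\Omega$, with $g(\infty)=\infty$, and set
$$\cE(\Omega)=\|g''/g'\|_{L^2(\D^*)}.$$
A quasicircle $\partial\Omega$ with $\cE(\Omega)<\infty$ is called a \emph{Weil--Petersson curve} \cite{TT}. By a theorem of Bishop \cite{B}, these are precisely the chord-arc curves whose arc length parametrization belongs to $H^{3/2}$.

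\medskip\noindent
Write $\cC f=\frac1{\pi z}\ast f$ for the Cauchy transform and $\cB=\partial\cC$ for the Beurling transform. Then $\bv=a\,\cC\omega+b\,\overline{\cC\omega}$, so that
$$\partial\bv=a\,\cB\omega+b\,\omega,\qquad\overline\partial\bv=a\,\omega+b\,\overline{\cB\omega}.$$
When $b=0$ the unbounded part of $D\bv$ only rotates and dilates. When $b\ne0$ it also changes shapes. Our two main results show that this is what decides the matter.

\begin{theo}\label{main1}
Let $b=0$, and let $\partial\Omega_0$ be a Weil--Petersson curve. Then the unique weak solution of \eqref{system} is a patch $\chi_{\Omega_t}$ whose boundary is a Weil--Petersson curve for every $t\in\R$. The constants $Q(\partial\Omega_t)$ are bounded on bounded time intervals, and
\begin{equation}\label{bound}
\cE(\Omega_t)+\sqrt{\pi/2}\leq e^{2|a||t|}\left(\cE(\Omega_0)+\sqrt{\pi/2}\right).
\end{equation}
\end{theo}

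\begin{theo}\label{main2}
Let $b\neq0$. There are a bounded Jordan domain $\Omega_0$ and positive times $t_n\to0$ with the following properties. The boundary $\partial\Omega_0$ is a Weil--Petersson curve of class $C^1$, smooth except at one point, and every patch solution with datum $\Omega_0$ satisfies
$$Q(\partial\Omega_{t_n})\to\infty.$$
\end{theo}

\noindent
In particular, the Euler vortex patch problem is strongly ill posed in $H^{3/2}$. Since the chord-arc constant and the Loewner energy \cite{RW} both control $Q$, they also blow up along $t_n$.

\medskip\noindent
Theorem \ref{main1} uses the fact, proved by Clop and Sengupta \cite{CS}, that for $b=0$ the flow is quasiconformal, and conformal outside the patch. The new ingredient is a linear estimate for the Dirichlet norm of $\cB\chi_\Omega$. For Theorem \ref{main2} we follow the general plan of Bourgain and Li \cite{BL}: first create a large deformation, then let it act on a small perturbation. Expanding the velocity into a truncated strain plus a bounded remainder is an idea from \cite{KS,EJ}, and limit systems in a slowly varying logarithmic scale appear in \cite{El,EJo}. Instead of solving the limit system, we read it as a control problem in which the scale plays the role of time. This lets us treat all kernels at once.

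\medskip\noindent
Section \ref{persistence} contains the proof of Theorem \ref{main1}. Section \ref{loss} contains the proof of Theorem \ref{main2}, and ends with a comment on what that theorem does not say.

\section{Persistence theory for $b=0$}\label{persistence}

\noindent
We first prove \eqref{bound} for smooth patches, and then pass to the limit by compactness of quasiconformal maps. We need two known results. In the first one, existence and the properties of the flow come from \cite{CS}, and rest on Reimann's theorem \cite{R}. Uniqueness, and the statement in this form, are in \cite{CCF}. Both papers take $|a|=1/2$, and the general case follows by rescaling time.

\begin{theo}\label{known}
Let $b=0$, and let $\omega_0$ be real valued and compactly supported, with $|\omega_0|\le1$. The equation in \eqref{system} has a unique weak solution $\omega\in L^\infty_{loc}(\R;L^1\cap L^\infty)$ with datum $\omega_0$. Its flow satisfies $\omega(t,X_t(z))=\omega_0(z)$. Each $X_t$ is $e^{2|a||t|}$-quasiconformal, is conformal outside $\supp\omega_0$, and satisfies $X_t(z)=z+O(1/z)$ at infinity.
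\end{theo}

\noindent
The second is the main theorem of \cite{CMOV}, together with the a priori bounds in its proof: if $\partial\Omega_0$ is of class $C^{1,\gamma}$, $0<\gamma<1$, then so is $\partial\Omega_t$, uniformly on bounded time intervals. Our key estimate is the following.

\begin{lem}\label{dirichlet}
Let $\Omega$ be a bounded Jordan domain of class $C^{1,\gamma}$, $\gamma>1/2$, and let $B=\cB\chi_\Omega$, which is holomorphic in $\Omega^*$. Then
$$\|B'\|_{L^2(\Omega^*)}\leq2\,\cE(\Omega)+\sqrt{2\pi}<\infty.$$
\end{lem}
\begin{proof}
Let $P=g''/g'$. By the Kellogg--Warschawski theorem \cite{P}, $g'$ extends to $|u|\ge1$ as a nonvanishing $C^\gamma$ function. Hence $|P(u)|\le C(|u|-1)^{\gamma-1}$ near the circle. As $P=O(|u|^{-3})$ at infinity, $\cE(\Omega)$ is finite. Define $F$ on the closure of $\Omega^*$ by
$$F(g(u))=\frac{\overline{g'(u)}}{u^2\,g'(u)}.$$
Then $F$ is continuous, $F=O(|z|^{-2})$ at infinity, and
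$$|\overline\partial(F\circ g)|\le|P|,\qquad|\partial(F\circ g)|\le|P|+2|u|^{-3}.$$
By conformal invariance,
\begin{equation}\label{F}
\|\overline\partial F\|_{L^2(\Omega^*)}\le\cE(\Omega),\qquad\|\partial F\|_{L^2(\Omega^*)}\le\cE(\Omega)+\sqrt{2\pi}.
\end{equation}
The outer unit normal to $\Omega$ at $g(u)$, $|u|=1$, is $n=ug'(u)/|g'(u)|$. Thus $F=\bar n^2$ on $\partial\Omega$. If $ds$ denotes arc length on $\partial\Omega$, the Gauss--Green formula gives
$$\overline\partial B=\partial\chi_\Omega=-\tfrac12\,\bar n\,ds,\qquad
\overline\partial(F\chi_{\Omega^*})=\chi_{\Omega^*}\,\overline\partial F+\tfrac12\,F\,n\,ds$$
in the sense of distributions. Since $Fn=\bar n$, the boundary terms cancel. So $W=B+F\chi_{\Omega^*}$ belongs to $L^2(\C)$ and satisfies $\overline\partial W=\chi_{\Omega^*}\overline\partial F$. By Plancherel's theorem, $\|\partial W\|_{L^2(\C)}=\|\overline\partial F\|_{L^2(\Omega^*)}$. Finally $B'=\partial W-\partial F$ in $\Omega^*$, and \eqref{F} gives the claim.
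\end{proof}

\begin{prop}\label{smooth}
Estimate \eqref{bound} holds when $\partial\Omega_0$ is smooth.
\end{prop}
\begin{proof}
Changing $a$ into $-a$ reverses time, so let $t>0$. The curves $\partial\Omega_t$ are $C^{1,3/4}$, locally uniformly in $t$, and so $\cE(\Omega_t)$ is locally bounded. By Theorem \ref{known}, $g_t=X_t\circ g_0$ maps $\D^*$ conformally onto $\Omega_t^*$ and fixes $\infty$. In $\Omega_t^*$ the velocity is holomorphic, with derivative $aB_t$, where $B_t=\cB\chi_{\Omega_t}$. Differentiating $\partial_tg_t=\bv(t,g_t)$ in $u$ we get
$$\frac{\partial_tg_t'}{g_t'}=a\,B_t\circ g_t,\qquad\partial_t\left(\frac{g_t''}{g_t'}\right)=a\,(B_t'\circ g_t)\,g_t'.$$
Minkowski's inequality, a change of variables and Lemma \ref{dirichlet} now yield
$$\cE(\Omega_t)\le\cE(\Omega_0)+|a|\int_0^t\|B_s'\|_{L^2(\Omega_s^*)}\,ds\le\cE(\Omega_0)+2|a|\int_0^t\left(\cE(\Omega_s)+\sqrt{\pi/2}\right)ds,$$
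and Gronwall's lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem \ref{known}, $\partial\Omega_t$ is the image of $\partial\Omega_0$ under an $e^{2|a||t|}$-quasiconformal map of $\C$. Such maps are quantitatively quasisymmetric \cite{AIM}, which bounds $Q(\partial\Omega_t)$. It remains to prove \eqref{bound}.

For $1<r<2$ let $\Omega_0^r$ be the domain bounded by $g_0(\{|u|=r\})$. Its exterior map is $g_0(ru)$, so $\cE(\Omega_0^r)\le\cE(\Omega_0)$. Let $X_t^r$ be the flow with datum $\Omega_0^r$. On a bounded time interval these maps are uniformly quasiconformal, conformal outside a fixed disk, and normalized at infinity. They therefore lie in a compact family of quasiconformal maps \cite{AIM}. In particular the patches $\Omega_t^r$ stay in a fixed disk, and the velocities $\bv^r$ are uniformly bounded. By the Arzel\`a--Ascoli theorem, along some sequence $r\to1$ we have $X_t^r\to Y_t$ locally uniformly in $(t,z)$. Each $Y_t$ is quasiconformal, and the inverse maps converge too.

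It follows that $\chi_{\Omega_t^r}\to\chi_{Y_t(\Omega_0)}$ at every point outside the quasicircle $Y_t(\partial\Omega_0)$, which has zero area. The convergence thus holds in $L^p$ for all $p<\infty$. Hence, at each time, $\bv^r$ converges uniformly and $\div\bv^r=2\Re(a\,\cB\chi_{\Omega_t^r})$ converges in $L^2$. This allows us to pass to the limit in the weak formulation, so $\chi_{Y_t(\Omega_0)}$ is a weak solution with flow $Y_t$. By uniqueness $Y_t=X_t$. Therefore $X_t^r(g_0(ru))\to X_t(g_0(u))$ locally uniformly in $\D^*$, and Fatou's lemma gives $\cE(\Omega_t)\le\liminf\cE(\Omega_t^r)$. Proposition \ref{smooth} finishes the proof.
\end{proof}

\section{Loss of regularity for $b\neq0$}\label{loss}

\noindent
From now on $b\ne0$, all initial domains lie in the disk $D(0,3)$, and $0\le t\le1$. If $\Omega\subset D(0,R)$ then $|K\ast\chi_\Omega|\le CR$. By Gronwall's lemma, every patch solution then satisfies
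\begin{equation}\label{apriori}
\Omega_t\subset D(0,C),\qquad|\bv|\le C,
\end{equation}
with $C=C(a,b)$. We look at the solution from the trajectory of the origin, and set
$$w(t,z)=X_t(z)-X_t(0),\qquad D_t=\Omega_t-X_t(0).$$
Scales are written as $e^{-\ell}$. The \emph{truncated strain} is
$$\Sigma(t,\ell)=-\frac1\pi\int_{D_t\cap\{|\xi|>e^{-\ell}\}}\frac{dA(\xi)}{\xi^2}.$$
In polar coordinates we see that $\Sigma$ is the primitive in $\ell$ of
\begin{equation}\label{sigma}
\sigma(t,\ell)=-\frac1\pi\int_{\{\alpha\in[0,2\pi]\,:\,e^{-\ell+i\alpha}\in D_t\}}e^{-2i\alpha}\,d\alpha.
\end{equation}
Thus $\Sigma$ is $2$-Lipschitz in $\ell$, and $|\Sigma(t,\ell)|\le2\ell+C$ for $\ell\ge0$. For $z\neq0$, the point $w=w(t,z)$ moves according to
\begin{equation}\label{motion}
\partial_tw=a\,G+b\,\overline G,\qquad G=\cC\chi_{D_t}(w)-\cC\chi_{D_t}(0)=\Sigma\left(t,\log\tfrac1{|w|}\right)w+R(D_t,w),
\end{equation}
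where
$$R(D,w)=\frac w\pi\int_D\left(\frac1{\xi(w-\xi)}+\frac{\chi_{\{|\xi|>|w|\}}}{\xi^2}\right)dA(\xi).$$

\begin{lem}\label{remainder}
Let $D\subset\C$ be measurable, let $w\ne0$, and let $H$ be a half plane with $0,w\in\partial H$.
\begin{itemize}
\item[(a)] $|R(D,w)|\le C|w|$.
\item[(b)] For each $\delta_0>0$ there is $\delta>0$, independent of $D$, $w$ and $H$, such that
$$\left|(D\triangle H)\cap\{|\xi|<|w|/\delta\}\right|\le\delta|w|^2\quad\Longrightarrow\quad|R(D,w)-\bar w/2|\le\delta_0|w|.$$
\end{itemize}
\end{lem}
\begin{proof}
The substitution $\xi=w\zeta$ shows that $R(D,w)/\bar w$ is the integral over $D/w$ of a fixed function in $L^1(\C)$. This gives (a), and reduces (b) to the identity $R(H,w)=\bar w/2$. Since $\xi^{-2}$ has zero integral over half circles centered at $0$,
$$R(\pm H,w)=\lim_{\rho\to\infty}\frac w\pi\int_{\pm H\cap\{|\xi|<\rho\}}\frac{dA(\xi)}{\xi(w-\xi)}.$$
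The map $\xi\mapsto w-\xi$ preserves the integrand and exchanges $H$ with $-H$. It also translates the disk, but this changes the integral only by $O(1/\rho)$. Hence $R(H,w)=R(-H,w)$. Their sum is $\bar w$, because the Cauchy transform of $\chi_{D(0,\rho)}$ equals $\bar z$ in $D(0,\rho)$.
\end{proof}

\noindent
We now introduce the system which will govern the strain. Let $I:[0,1]\to\C$ be a bounded Borel function, and write $\|I\|$ for its supremum norm. Let $M_I(\tau)$, $0\le\tau\le1$, be the real linear maps defined by
$$\partial_\tau(M\zeta)=a\,I\,M\zeta+b\,\overline{I\,M\zeta},\qquad M(0)\zeta=\zeta.$$
Write $M_I\zeta=p\,\zeta+q\,\bar\zeta$. Then $p'=aIp+b\bar I\bar q$ and $q'=aIq+b\bar I\bar p$. As $\det M_I=|p|^2-|q|^2>0$, the Beltrami coefficient $\nu_I=q/p$ takes values in $\D$, and
\begin{equation}\label{beltrami}
\nu_I'=b\,\bar I\,(1-|\nu_I|^2)\,\frac{\bar p}p.
\end{equation}
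For $\psi\in\R$ consider the continuous function of $\tau$ given by
$$V_\psi(I)=\frac{\det M_I}{(M_Ie^{i\psi})^2}.$$
On bounded sets the map $I\mapsto V_\psi(I)$ is bounded and Lipschitz, uniformly in $\psi$. Fix $0<\eta<1/10$. A \emph{profile} is a pair of real functions $\kappa,\phi\in C_c^\infty(0,1)$, with $|\phi|\le\eta$, for which the ODE
\begin{equation}\label{model}
\frac{dI}{d\lambda}=\kappa(\lambda)\,V_{\phi(\lambda)}(I),\qquad I|_{\lambda=0}=0,
\end{equation}
posed in the Banach space $C[0,1]$, has a solution for $0\le\lambda\le1$. We call $I|_{\lambda=1}$ the \emph{endpoint} of the profile. The next lemma is the only place where $b\neq0$ is used.

\begin{lem}\label{control}
There is a profile whose endpoint $I^*$ satisfies $|1+\nu_{I^*}(1)|<\eta^2$.
\end{lem}
\begin{proof}
Let $\cR\subset C[0,1]$ be the closure of the set of endpoints. For $I\in C[0,1]$, let $S(I)$ be the closed real span of the functions $V_\psi(I)$ with $|\psi|<\eta$.

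\medskip\noindent
\emph{Step 1: tangent directions.} Given a profile, we may append an interval in which $\kappa$ has one sign and $\phi=\psi$ on the support of $\kappa$, and then rescale $\lambda$ back to $[0,1]$. This moves the endpoint along the flow of $V_\psi$, forwards or backwards. So $\cR$ is invariant under these local flows. Composing finitely many of them, and then approximating, we find
\begin{equation}\label{tangent}
\dist(I+\delta J,\cR)=o(\delta)\quad\text{as }\delta\to0,\qquad I\in\cR,\ J\in S(I).
\end{equation}

\noindent
\emph{Step 2: the span.} Put $U=\det M_I/p^2$, which does not vanish. Then
$$V_\psi(I)=U\sum_{m\ge0}(m+1)(-\nu_I)^m\,e^{-i(2m+2)\psi},$$
and the series converges geometrically. If a continuous real linear functional vanishes on $V_\psi(I)$ for $|\psi|<\eta$, by analyticity it does so for all $\psi$. Looking at Fourier coefficients, it vanishes on $U\nu_I^m$ and $iU\nu_I^m$ for every $m\ge0$. By the Hahn--Banach theorem, $S(I)$ contains the product of $U$ with any complex polynomial in $\nu_I$. In particular, $S(0)$ contains the constants. If $\nu_I$ is injective, its image is a Jordan arc, on which polynomials are dense among continuous functions by Mergelyan's theorem. In that case $S(I)=C[0,1]$.

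\medskip\noindent
\emph{Step 3: a connected open set.} Let
$$\cO=\{I\in C[0,1]:\ \Re\nu_I'(\tau)<0\text{ for all }\tau\in[0,1]\}.$$
This set is open, and $S(I)=C[0,1]$ on it. By \eqref{tangent}, $\cR$ contains functions of the form $I=-\delta b+o(\delta)$. For them $\nu_I'=-\delta|b|^2+o(\delta)$, so $\cR$ meets $\cO$.

Moreover, $I\mapsto\nu_I$ is a homeomorphism from $C[0,1]$ onto the set of $C^1$ paths $\nu:[0,1]\to\D$ with $\nu(0)=0$. Indeed, given $\nu$, equation \eqref{beltrami} expresses $I$ in terms of $p/\bar p$. Substituting into $p'=aIp+b\bar I\bar\nu\bar p$ gives an ODE for $p$ with $|p'|\le C|p|$. It has a unique nonvanishing solution with $p(0)=1$, which depends continuously on $\nu$, and $q=\nu p$ satisfies the remaining equation. The image of $\cO$ under this homeomorphism is convex. Hence $\cO$ is connected.

\medskip\noindent
\emph{Step 4: $\cO\subset\cR$.} It suffices to show that $\cR\cap\cO$ is open. Let $I_0\in\cR$, and suppose that $\cO$ contains the ball of radius $2r$ around $I_0$. Given $J$ with $\|J-I_0\|<r$, apply Ekeland's variational principle \cite{Ek} to $f(I)=\|I-J\|$ on the complete space $\cR$. It provides $I_1\in\cR$ with
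$$f(I_1)\le f(I_0),\qquad f(I)\ge f(I_1)-\tfrac12\|I-I_1\|\quad\text{for all }I\in\cR.$$
The first inequality shows that $I_1\in\cO$. By \eqref{tangent}, $\cR$ then contains points $I=I_1+\delta(J-I_1)+o(\delta)$. For these the second inequality reads $(1-\delta)f(I_1)\ge(1-\delta/2)f(I_1)+o(\delta)$. Thus $f(I_1)=0$, that is, $J\in\cR$.

\medskip\noindent
In particular, $\cR$ contains the function $I$ with $\nu_I(\tau)=-(1-\eta^2/2)\,\tau$. Any endpoint close enough to it proves the lemma.
\end{proof}

\noindent
Next we realize a profile by a patch. We say that $\Omega_0$ has \emph{angles} $\alpha_\pm(\ell)$ on a range of scales if, in the corresponding annulus,
\begin{equation}\label{polar}
\Omega_0=\{e^{-\ell+i\alpha}:\ \alpha_+(\ell)<\alpha<\pi+\alpha_-(\ell)\}.
\end{equation}

\begin{prop}\label{block}
Fix a profile $(\kappa,\phi)$ with endpoint $I^*$, and numbers $\varepsilon>0$ and $\ell_0\ge0$. For large $s$ put $N=s^2/\varepsilon$ and $\rho=e^{-\ell_0-N}$. Assume that $\Omega_0$ has angles
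\begin{equation}\label{angles}
\alpha_\pm(\ell_0+N\lambda)=\phi(\lambda)\pm\frac{\pi\varepsilon}{2s}\,\kappa(\lambda),\qquad0\le\lambda\le1,
\end{equation}
and let $X$ be a patch solution on $[0,1/s]$. Then
$$\sup_{\rho/3\le|z|\le\rho}\left|w(1/s,z)-M_{I^*}(1)z\right|=o(\rho)\qquad\text{as }s\to\infty,$$
uniformly over all such $\Omega_0$ and $X$.
\end{prop}
\begin{proof}
Let $I_\lambda$ be the solution of \eqref{model}, and put $\Lambda=1+\max_\lambda\|I_\lambda\|$ and $h=\log s$. All constants and error terms below depend only on $a$, $b$, $\varepsilon$, $\ell_0$ and the profile. We compare $I_\lambda$ with the rescaled strain
$$I_\lambda^s(\tau)=\frac1s\,\Sigma(\tau/s,\ell_0+N\lambda),\qquad0\le\tau\le1.$$
In Steps 1--4 we fix $\lambda$ with $\|I_\lambda^s\|\le\Lambda$, we write $\ell=\ell_0+N\lambda$, and we let $0\le t\le1/s$. Denote by $\mathcal A_j$ the annulus $e^{-\ell-jh}\le|z|\le e^{-\ell+jh}$. Let $L_t$ be the flow of the real linear equation
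$$\partial_t\zeta=a\,G_0+b\,\overline{G_0},\qquad G_0(t,\zeta)=\Sigma(t,\ell)\,\zeta+\bar\zeta/2.$$
Then $L_t$ and $L_t^{-1}$ are bounded, $\det L_t>0$, and
\begin{equation}\label{LM}
L_{\tau/s}=M_{I_\lambda^s}(\tau)+O(1/s).
\end{equation}

\noindent
\emph{Step 1: a first approximation.} Let $z\in\mathcal A_3$ and $w=w(t,z)$. As long as $w$ stays in $\mathcal A_4$, the Lipschitz bound for $\Sigma$ and Lemma \ref{remainder} (a) give $|G-G_0(t,w)|\le Ch|w|$ in \eqref{motion}. In particular $|\partial_tw|\le Cs|w|$. So $|w|$ remains comparable to $|z|$, and for large $s$ it never leaves $\mathcal A_4$. By Duhamel's formula,
\begin{equation}\label{crude}
C^{-1}|z|\le|w(t,z)|\le C|z|,\qquad|w(t,z)-L_tz|\le C\,\frac hs\,|z|,\qquad z\in\mathcal A_3.
\end{equation}
Since $w(t,\cdot)$ is a homeomorphism of $\C$ fixing $0$, the first estimate shows that the image of $\mathcal A_3$ covers $\mathcal A_2$. This step does not use \eqref{angles}.

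\medskip\noindent
\emph{Step 2: flatness.} In Steps 2--4 assume also that $3h/N\le\lambda\le1-3h/N$. Put $\psi=\phi(\lambda)$, $k=\frac{\pi\varepsilon}{2s}\kappa(\lambda)$, and $H=\{\psi<\arg z<\psi+\pi\}$. On $\mathcal A_3$ we have
\begin{equation}\label{wedge}
\alpha_\pm=\psi\pm k+O(h/s^2).
\end{equation}
So the set $(\Omega_0\triangle H)\cap\mathcal A_3$ lies within an angle $O(1/s)$ of $\partial H$. By Step 1, the set $(D_t\triangle L_tH)\cap\mathcal A_2$ lies within an angle $O(h/s)$ of the line $L_t\partial H$. As half circles contribute nothing to \eqref{sigma}, it follows that
\begin{equation}\label{smallsigma}
|\sigma(t,\ell')|\le Ch/s\qquad\text{for }|\ell'-\ell|\le2h.
\end{equation}

\noindent
\emph{Step 3: a better approximation on the boundary.} Let $z\in\partial\Omega_0$ have modulus comparable to $e^{-\ell}$. By \eqref{crude}, $w=w(t,z)$ lies on the boundary of a half plane $H'$, obtained by rotating $L_tH$ through an angle $O(h/s)$. By Step 2, for each fixed $\delta>0$ and large $s$,
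$$\left|(D_t\triangle H')\cap\{|\xi|<|w|/\delta\}\right|\le C\left(\frac h{s\delta^2}+e^{-4h}\right)|w|^2.$$
Lemma \ref{remainder} (b) now gives $R(D_t,w)=\bar w/2+o(|w|)$. Also, $\Sigma(t,\log\frac1{|w|})=\Sigma(t,\ell)+o(1)$ by \eqref{smallsigma}. Hence $G-G_0(t,w)=o(|w|)$, and Duhamel's formula improves \eqref{crude} to
\begin{equation}\label{fine}
w(t,z)=L_tz+o(|z|/s).
\end{equation}

\noindent
\emph{Step 4: the derivative of the strain.} The derivative of $\alpha\mapsto\arg L_te^{i\alpha}$ is $\det L_t/|L_te^{i\alpha}|^2$. Set
$$\theta=\arg L_te^{i\psi},\qquad k_t=k\,\frac{\det L_t}{|L_te^{i\psi}|^2}.$$
By Step 1, each point of $\partial D_t$ on the circle $|w|=e^{-\ell}$ is the image of a point $z$ as in Step 3. By \eqref{wedge} and \eqref{fine}, its argument is within $o(1/s)$ of $\theta+k_t$ or of $\theta+\pi-k_t$. Outside these two short arcs, the circle consists of two arcs which miss $\partial D_t$, and Step 2 tells us which of them lies in $D_t$. Therefore
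$$\sigma(t,\ell)=-\frac1\pi\int_{\theta+k_t}^{\theta+\pi-k_t}e^{-2i\alpha}\,d\alpha+o(1/s)=\frac{e^{-2i\theta}\sin2k_t}\pi+o(1/s).$$
Since $k_t=O(1/s)$ and $N/s=s/\varepsilon$, we obtain from \eqref{LM} that
\begin{equation}\label{approx}
\frac Ns\,\sigma(\tau/s,\ell)=\kappa(\lambda)\,\frac{\det L_{\tau/s}}{(L_{\tau/s}e^{i\psi})^2}+o(1)=\kappa(\lambda)\,V_{\phi(\lambda)}(I_\lambda^s)(\tau)+o(1).
\end{equation}

\noindent
\emph{Step 5: conclusion.} The left hand side of \eqref{approx} is the derivative of $I_\lambda^s(\tau)$ with respect to $\lambda$. So, on $[3h/N,1-3h/N]$, the path $I_\lambda^s$ solves \eqref{model} up to a uniform error $o(1)$, as long as $\|I_\lambda^s\|\le\Lambda$. This path is continuous in the supremum norm. At $\lambda=3h/N$ we have $\|I_\lambda^s\|=O(h/s)$ and $\|I_\lambda\|=o(1)$. By Gronwall's lemma, the bound $\Lambda$ is never reached for large $s$, and $\|I_\lambda^s-I_\lambda\|=o(1)$ on the whole interval. On $[1-3h/N,1]$ the path $I_\lambda^s$ moves by at most $6h/s$. Thus $\|I_1^s-I^*\|=o(1)$, and the claim follows from \eqref{LM} and \eqref{crude} with $\lambda=1$.
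\end{proof}

\noindent
The map $M_{I^*}(1)$ compresses the real direction much more than the imaginary one. It will therefore turn a shallow bump into a spike.

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a smooth Jordan domain $\Omega\subset D(0,3)$ whose intersection with $\D$ is the upper half disk. Our domain $\Omega_0$ will agree with $\Omega$ for $|z|\ge e^{-1}$, and will be given by \eqref{polar} for $\ell\ge1$. Fix also $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$ and $\varphi(1/2)=1$.

\medskip\noindent
\emph{One block.} Given $\eta$ and $\ell_0\ge1$, take the profile of Lemma \ref{control}, and choose $\varepsilon>0$ with $\pi^2\varepsilon\int_0^1\kappa^2\le\eta^2$. Define $\alpha_\pm$ by \eqref{angles} on $[\ell_0,\ell_0+N]$. On the next unit interval put
$$\alpha_+(\ell)=\eta\,\varphi(\ell-\ell_0-N),\qquad\alpha_-(\ell)=0.$$
These functions are smooth and compactly supported in $(\ell_0,\ell_0+N+1)$. On $[\ell_0,\ell_0+N]$ their first two derivatives are $O(1/N)$, and $\int|\alpha_+-\alpha_-|^2\,d\ell=\pi^2\varepsilon\int_0^1\kappa^2$. So for large $s$,
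\begin{equation}\label{cost}
|\alpha_\pm|\le2\eta,\qquad|\alpha_\pm'|\le C_0\eta,\qquad\int\left(|\alpha_+-\alpha_-|^2+|\alpha_\pm'|^2+|\alpha_\pm''|^2\right)d\ell\le C_0\eta^2,
\end{equation}
where $C_0$ depends only on $\varphi$. Consider the boundary points
$$z_1=\rho,\qquad z_2=\rho\,e^{-1},\qquad z_3=\rho\,e^{-1/2+i\eta}.$$
The map $M=M_{I^*}(1)$ has the form $M(x+iy)=p\,((1+\nu)x+i(1-\nu)y)$ with $|1+\nu|<\eta^2$. Since $\Im z_3\ge\rho\eta/2$ and $\eta<1/10$,
$$|Mz_2-Mz_1|\le|p|\,\rho\,\eta^2,\qquad|Mz_3-Mz_1|\ge\tfrac34\,|p|\,\rho\,\eta.$$
Put $w_j=w(1/s,z_j)$. By Proposition \ref{block}, for large $s$ we have $|w_3-w_1|\ge|w_2-w_1|/(2\eta)$. One of the two arcs of $\partial D_{1/s}$ joining $w_1$ and $w_2$ contains $w_3$. The other contains $0$ and $w(1/s,-1)$, so by \eqref{apriori} its diameter is at least $1/2$, whereas $|w_2-w_1|=O(\rho)\to0$. We may thus fix $s\ge1/\eta$ so large that \eqref{cost} holds and
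\begin{equation}\label{spike}
Q(\partial\Omega_{1/s})\ge\frac1{2\eta}.
\end{equation}
This is true for every patch solution on $[0,1/s]$, whatever the angles are outside the block.

\medskip\noindent
\emph{Infinitely many blocks.} Start at $\ell_0=1$, and place blocks one after another with $\eta_n=2^{-n-4}$. Let $t_n=1/s_n\le\eta_n$. By \eqref{spike}, every patch solution with the resulting datum satisfies $Q(\partial\Omega_{t_n})\to\infty$.

It remains to check the regularity of $\partial\Omega_0$. Inside $\D$ it is parametrized by
$$\gamma(x)=x\exp\left(i\alpha_\pm(\log\tfrac1{|x|})\right),\qquad0<\pm x<1,$$
and $\gamma(0)=0$. Its derivative is $u_\pm(\ell):=\gamma'(\pm e^{-\ell})=e^{i\alpha_\pm}(1-i\alpha_\pm')$. By \eqref{cost}, $u_\pm\to1$ as $\ell\to\infty$. So $\partial\Omega_0$ is a regular $C^1$ Jordan curve, hence chord-arc, and it is smooth away from $0$. Again by \eqref{cost}, the functions $u_\pm'$ and $u_+-u_-$ belong to $L^2(0,\infty)$. Now
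$$\int_{-1}^1\int_{-1}^1\frac{|\gamma'(x)-\gamma'(y)|^2}{|x-y|^2}\,dx\,dy=\sum_\pm\iint\frac{|u_\pm(\ell)-u_\pm(\ell')|^2}{4\sinh^2\frac{\ell-\ell'}2}\,d\ell\,d\ell'+\iint\frac{|u_+(\ell)-u_-(\ell')|^2}{2\cosh^2\frac{\ell-\ell'}2}\,d\ell\,d\ell'.$$
This is finite, because $\int_0^\infty|u(\ell+d)-u(\ell)|^2\,d\ell\le d^2\|u'\|_2^2$ for $d>0$. The space $H^{1/2}$ is preserved by bi-Lipschitz changes of variable and by composition with Lipschitz maps. Hence the unit tangent belongs to $H^{1/2}$ as a function of arc length, and $\partial\Omega_0$ is a Weil--Petersson curve by Bishop's theorem.
\end{proof}

\noindent
A single block gives a $C^\infty$ domain. So for $b\neq0$ the argument also shows that smooth patches, arbitrarily close to $\Omega$ in $C^1\cap H^{3/2}$, can reach arbitrarily large quasicircle constants in arbitrarily short times. On the other hand, each block is followed only up to its own time $t_n$. Theorem \ref{main2} therefore rules out any solution that stays uniformly in the class of quasicircles, but it does not say that $\partial\Omega_t$ fails to be a quasicircle at some fixed time $t>0$.

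\end{document}
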